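\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\title{Planks through points of a ball:\\
An off-center zone theorem and its application to simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The paper studies how well the Euclidean unit ball can be approximated by $K$
hyperplanes any $K-1$ of which meet within the ball. It is shown that, once $K$
exceeds an absolute constant, some point of the ball has distance at least
$\sin(\pi/2K)$ from all of them. The bound is sharp and does not depend on the
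dimension. It was known before for hyperplanes through the center.

As an application, the conjecture that the facet hyperplanes of a simplex in the
ball do no better than a regular pencil is proved, with its exact constant, in
all sufficiently large dimensions. Finitely many dimensions remain open.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Coverings by Planks}
Let $\B^d$ be the closed Euclidean unit ball of $\R^d$. The \emph{covering
radius} of hyperplanes $H_1,\dots,H_K\subset\R^d$ is
\[ \max_{x\in\B^d}\ \min_{1\le i\le K}\dist(x,H_i). \]
This is the least half-width for which the planks around the $H_i$ cover the
ball. By Bang's theorem \cite{Bang} it is at least $1/K$, and equally spaced
parallel hyperplanes attain this value.

Hyperplanes through the center are less efficient. Their covering radius is at
least $\sin(\pi/2K)$, which is attained by the \emph{regular pencil} of $K$
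hyperplanes at equal angles around a linear subspace of codimension two. This was
conjectured by Fejes T\'oth \cite{FT} and proved by Jiang and Polyanskii
\cite{JP}; see \cite{OM}, \cite{Zhao}, \cite{GKP} for other proofs and extensions.

\paragraph{Hyperplanes Spanned by Points}
The recent paper \cite{Planks} considers hyperplanes that are spanned by a finite
point set. For $d+1$ points these are the facet hyperplanes of a simplex. Let
$\Lambda_d$ be the infimum of their covering radius over all $d$-simplices in
$\B^d$. Conjecture~2 of \cite{Planks} says that no simplex beats the regular
pencil, that is,
\begin{equation}\label{eq:conj}
 \Lambda_d=\sin\frac{\pi}{2(d+1)}.
\end{equation}
The upper bound is proved there for all $d$. The lower bound is left open for
every $d\ge4$, with Bang's theorem giving only $1/(d+1)$. We prove
\eqref{eq:conj} for all sufficiently large $d$. The threshold comes from a
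compactness argument, and we do not give a numerical value for it.

\paragraph{Weighted Products along Ellipses}
Following Ortega-Moreno \cite{OM} and Zhao \cite{Zhao}, we look for an uncovered
point by maximizing the product of the distances to the hyperplanes. Glazyrin,
Karasev and Polyanskii \cite{GKP} showed that a maximizer on the sphere has
\emph{angular} distance at least $\pi/2K$ from the traces of the hyperplanes.
For a hyperplane at distance $b$ from the center, however, the passage to
Euclidean distance loses a factor of about $\sqrt{1-b^2}$.

We recover this factor by projecting stereographically from a point at which all
but one of the hyperplanes meet. In the new coordinates we estimate the product
along ellipses instead of great circles. Inscribed ellipses are a standard tool
for Bernstein-type inequalities (cf.\ \cite{Sar}), and a radial weight, which we
also need, is used for the ball in \cite{GKP}. These estimates give the right
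constant asymptotically and leave just two hyperplanes that may be too close to
the maximizer. A second-order analysis then shows that there is enough room
between these two.

\paragraph{Organization of the Paper}
Section~\ref{sec:method} states the main theorem and proves its asymptotic
version. Section~\ref{sec:two} studies the two critical hyperplanes.
Section~\ref{sec:appl} completes the proof and derives \eqref{eq:conj}, and
Section~\ref{sec:concl} lists what is left open.

\section{Definitions and Methodology}\label{sec:method}

Section~\ref{sec:families} introduces the families of hyperplanes that we
consider. Section~\ref{sec:product} defines the function to be maximized, and
Section~\ref{sec:ellipses} bounds the distance of its maximizers from the
hyperplanes.

\subsection{Nearly Concurrent Families}\label{sec:families}

We call hyperplanes $H_1,\dots,H_K\subset\R^d$ \emph{nearly concurrent} if for
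each $i$ there is a point $p_i\in\B^d$ that lies on all $H_j$ with $j\ne i$.
Examples are hyperplanes through an arbitrary common point of $\B^d$ and the
facet hyperplanes of a simplex in $\B^d$.

\begin{thm}\label{thm:main}
There is an absolute constant $K_0$ such that, for all $K\ge K_0$ and all $d$,
any $K$ nearly concurrent hyperplanes in $\R^d$ have covering radius at least
$\sin(\pi/2K)$.
\end{thm}

Write $H_i=\{\ell_i=0\}$, where $\ell_i$ is affine with unit gradient $u_i$, and
set
\[ \theta:=\frac{\pi}{2K},\qquad \lambda:=\sin\theta,\qquad h_i:=|\ell_i(p_i)|. \]
Let $*$ be an index for which $h_i$ is minimal, and let $h:=h_*$.

The proof is by contradiction. Until its end we fix a sequence of nearly
concurrent families, with $K\to\infty$ and arbitrary dimensions, such that
\begin{equation}\label{eq:cover}
 \min_i|\ell_i(x)|<\lambda\qquad\text{for all }x\in\B^d .
\end{equation}
All points, indices and numbers below depend on the member of the sequence, and
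we pass to subsequences freely. We write $X=O(Y)$ if $|X|\le CY$ eventually, where
$C$ may depend on the subsequence. We write $X=o(Y)$ if $|X|\le\eta_KY$
eventually, with $\eta_K\to0$. In particular, such terms vanish when $Y$ does.

\begin{lemma}\label{lem:h}
We have $h\to0$.
\end{lemma}

\begin{proof}
Suppose that $h\ge8\lambda\sqrt K$ and $\lambda\le1/4$. Choose $x_0=\pm u_*/2$
with $|\ell_*(x_0)|\ge1/2$. For $i\ne*$ let $X_i$ be independent random variables
of mean zero such that $\ell_i(x_0)+X_i\in\{-\lambda,\lambda\}$ if
$|\ell_i(x_0)|<\lambda$, and $X_i=0$ otherwise. Their variances are at most
$\lambda^2$. The point
\[ x:=x_0+\sum_{i\ne*}X_i\,\frac{p_i-p_*}{\ell_i(p_i)} \]
satisfies $|\ell_i(x)|=|\ell_i(x_0)+X_i|\ge\lambda$ for all $i\ne*$. The
expectation of $|x-x_0|^2$ is at most $4K\lambda^2/h^2\le1/16$. Hence some
outcome has $x\in\B^d$ and $|\ell_*(x)|\ge1/4$, contrary to \eqref{eq:cover}.
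Thus $h<8\lambda\sqrt K\to0$.
\end{proof}

\subsection{A Weighted Product in Stereographic Coordinates}\label{sec:product}

We regard $\R^d$ as a subspace of $\R^{d+1}$ and extend the $\ell_i$ so that they
do not depend on the last coordinate. Then \eqref{eq:cover} holds on $\B^{d+1}$.
Let $p$ be a unit vector that projects to $p_*$, and write
\[ E:=p^\perp,\qquad u_i=v_i-b_ip\quad(v_i\in E),\qquad g_i:=\ell_i(p). \]
Thus $g_i=0$ for $i\ne*$, and $|g_*|=h$. For $y\in E$ let
\[ \omega(y):=\frac{1+|y|^2}{2},\qquad q_i(y):=\ip{v_i}{y}+b_i+g_i\omega(y). \]
The point $p+(y-p)/\omega(y)$ lies on the unit sphere, and $\ell_i$ takes the
value $q_i(y)/\omega(y)$ there. So \eqref{eq:cover} implies
\begin{equation}\label{eq:coverq}
 \min_i|q_i(y)|<\lambda\,\omega(y)\qquad\text{for all }y\in E .
\end{equation}

The product $Q:=q_1\cdots q_K$ is a nonzero polynomial of degree at most $K+1$.
We fix $c:=2/3$ and $\gamma:=(1+c)/2=5/6$, and define
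\[ F(y):=\frac{|Q(y)|}{(c+|y|^2)^{\gamma K}},\qquad M:=\max_{y\in E}F(y). \]
The maximum exists because $2\gamma K>K+1$. A sequence of points $y$ is
\emph{maximizing} if $F(y)/M\to1$. Chebyshev's growth estimate on the line $\R y$
gives
\[ |Q(y)|\le(2|y|)^{K+1}(1+c)^{\gamma K}M\qquad\text{for }|y|\ge1 . \]
Since $2\gamma>1$, every maximizing sequence is bounded.

\subsection{Restriction to Ellipses}\label{sec:ellipses}

We use the following classical inequality (\cite{DS},
\cite[Section~11.4]{Boas}). If an entire function $f$ of exponential type at most
$\nu$ is real on $\R$ and satisfies $|f|\le1$ there, then
\begin{equation}\label{eq:DS}
 (f')^2+\nu^2f^2\le\nu^2\qquad\text{on }\R .
\end{equation}

Let $y$ be maximizing, let $\xi\in E$ be bounded, and put
$y(t):=y\cos t+\xi\sin t$. For real $t$, the function $c+|y(t)|^2$ is a positive
definite quadratic form in $(\cos t,\sin t)$. Hence
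\begin{equation}\label{eq:factor}
 c+|y(t)|^2=R\,(1+\beta\ee^{2\ii t})(1+\bar\beta\ee^{-2\ii t}),
\end{equation}
where $R>0$ and $|\beta|$ stays below a constant smaller than $1$. The determinant
of the form is the product of its extreme values, which is
$R^2(1-|\beta|^2)^2$. We define
\begin{equation}\label{eq:nu}
 \nu:=(1+c)\frac{1-|\beta|^2}{|1+\beta|^2}-c
 =(1+c)\frac{\sqrt{(c+|y|^2)(c+|\xi|^2)-\ip{y}{\xi}^2}}{c+|y|^2}-c .
\end{equation}
Finally, let $f_K(z):=Q(y(t))\big/\big(M(c+|y(t)|^2)^{\gamma K}\big)$ with
$t=z/K$, continued analytically by means of \eqref{eq:factor}.

\begin{lemma}\label{lem:limit}
Along a subsequence, $\nu$ tends to a limit $\nu_\infty$, and $f_K$ converges
locally uniformly to an entire function $f$ with $|f(0)|=1$ and
$|f(z)|\le\ee^{\nu_\infty|\Im z|}$. If $f$ has a real zero $z_0$, then
$\nu_\infty>0$ and $|z_0|\ge\pi/(2\nu_\infty)$. Equality implies
$f(z)=\pm\cos\nu_\infty z$.
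\end{lemma}

\begin{proof}
The function $\ee^{\ii(K+1)t}Q(y(t))\,R^{-\gamma K}(1+\beta\ee^{2\ii t})^{-2\gamma K}$
is analytic in $\ee^{\ii t}$ on the closed unit disc and has modulus at most $M$
on its boundary. For bounded $z$ with $\Im z\ge0$, the maximum principle yields
\[
 \log|f_K(z)|\le(K+1)\Im t+\gamma K\log
 \Big|\frac{1+\beta\ee^{2\ii t}}{1+\bar\beta\ee^{-2\ii t}}\Big|
 =\Big(1-4\gamma\Re\frac{\beta}{1+\beta}\Big)\Im z+o(1).
\]
The last bracket equals $\nu$. Since $f_K$ is real on $\R$, the corresponding
bound holds in the lower half-plane, and Montel's theorem provides $f$.

If $\nu_\infty\le0$, then $f$ is constant and has no zero. Otherwise
\eqref{eq:DS} shows that $\arccos|f|$ is $\nu_\infty$-Lipschitz on $\R$. This
gives the bound on $|z_0|$. In case of equality, $|f(z)|=\cos\nu_\infty z$ between
$0$ and $z_0$, and the last claim follows by analyticity.
\end{proof}

On this scale each factor of $Q$ is asymptotically linear. Indeed,
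$\nabla q_i(y)=v_i+g_iy$, so Lemma~\ref{lem:h} gives
\begin{equation}\label{eq:linear}
 Kq_i(y(z/K))=Kq_i(y)+\ip{v_i}{\xi}z+o(1),
\end{equation}
uniformly in $i$ and locally uniformly in $z$. A suitable choice of $\xi$ now
leads to the asymptotic version of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:asym}
Let $y$ be maximizing, and let $i$ be any sequence of indices. Then
\[ \liminf\frac{|q_i(y)|}{\theta\,\omega(y)}\ge1 . \]
If the quotient tends to $1$, then $|y|\to1$, $\ip{v_i}{y}\to0$ and $b_i\to0$.
\end{lemma}

\begin{proof}
Suppose that the quotient tends to $r\le1$. We may assume that all bounded
quantities below converge. We have $b_i=-\ip{v_i}{y}+o(1)$, and therefore
$|v_i|^2+\ip{v_i}{y}^2\to1$. With $s:=|y|^2$, set
\[
 \xi:=\frac{1}{\omega(y)}\Big(v_i+\frac{\ip{v_i}{y}}{c}\,y\Big),\qquad
 U:=\frac{\ip{v_i}{\xi}}{\omega(y)}=\frac{4+2\ip{v_i}{y}^2}{(1+s)^2}+o(1).
\]
Since $(c+s)\xi-\ip{y}{\xi}y=(c+s)v_i/\omega(y)$, the radicand in \eqref{eq:nu}
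equals $(c+s)(c+U)$. Thus
\[ U-\nu=(c+U)\Big(1-\frac{1+c}{\sqrt{(c+U)(c+s)}}\Big). \]
Furthermore, we have the identity
\[ \Big(c+\frac4{(1+s)^2}\Big)(c+s)-(1+c)^2=\frac{(s-1)^2(cs+2c-1)}{(1+s)^2}. \]
As $c>1/2$, the limit $U_\infty>0$ of $U$ satisfies $U_\infty\ge\nu_\infty$, with
equality only if $s\to1$ and $\ip{v_i}{y}\to0$.

By \eqref{eq:linear}, the limit function $f$ has a real zero of modulus
$\pi r/(2U_\infty)$. Lemma~\ref{lem:limit} gives $\nu_\infty>0$ and
$r\ge U_\infty/\nu_\infty\ge1$. Hence equality holds throughout.
\end{proof}

\section{The Two Critical Hyperplanes}\label{sec:two}

From now on, $y_0$ is a maximizer of $F$. By \eqref{eq:coverq} and
Lemma~\ref{lem:asym}, we have $|y_0|\to1$, and some sequence of indices $i$ is
\emph{critical} in the sense that $|q_i(y_0)|/\theta\to1$.
Section~\ref{sec:local} shows that there are exactly two critical hyperplanes, and
Section~\ref{sec:param} introduces parameters for their position.
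Sections~\ref{sec:phase} and~\ref{sec:zeros} estimate the gap between them.

\subsection{The Local Structure}\label{sec:local}

\begin{lemma}\label{lem:two}
After passing to a subsequence, renumbering the $\ell_i$ and changing their signs,
there are unit vectors $n\in E$ with $\ip{n}{y_0}\to0$ and a constant $c_0>0$
such that
\begin{enumerate}
\item[(i)] $q_j(y_0)=\theta+o(\theta)$ and $b_j\to0$ for $j=1,2$, while
$v_1=-n+o(1)$ and $v_2=n+o(1)$;
\item[(ii)] $|q_i(y_0)|\ge(1+c_0)\theta$ for all $i\ge3$;
\item[(iii)] $\max_iK|q_i(y_0)|\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y=y_0$ and unit vectors $\xi$ with $\ip{\xi}{y_0}\to0$, formula \eqref{eq:nu}
gives $\nu\to1$. Let $i$ be critical, and take $\xi=n:=v_i/|v_i|$. By
\eqref{eq:linear}, $f$ has a zero of modulus $\pi/2$, so $f=\pm\cos$.

Fix an integer $k$. By Hurwitz's theorem, $f_K$ has exactly one zero near
$(k+\frac12)\pi$, counted with multiplicity. Let $q_{i(k)}$ be the factor that
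vanishes there. By \eqref{eq:linear},
\[ |q_{i(k)}(y(k\pi/K))|=\theta\,|\ip{v_{i(k)}}{n}|+o(\theta). \]
The points $y(k\pi/K)$ are maximizing because $|f(k\pi)|=1$. So
Lemma~\ref{lem:asym} forces $|\ip{v_{i(k)}}{n}|\to1$. Up to the sign of
$\ell_{i(k)}$, this means
\begin{equation}\label{eq:stack}
 v_{i(k)}=-n+o(1),\qquad Kq_{i(k)}(y_0)\to(k+\tfrac12)\pi .
\end{equation}
The indices $i(0)$ and $i(-1)$ give (i). Since $k$ is arbitrary, (iii) follows.

If (ii) fails, then along a subsequence there is a third critical index $i'$. Let
$n':=\pm v_{i'}/|v_{i'}|$, with the sign chosen such that $\ip{n}{n'}\ge0$. We may
assume that $\ip{n}{n'}$ converges. Its limit is not $1$, since otherwise $q_{i'}$
would give a second zero of $f_K$ near $\pi/2$ or $-\pi/2$. Hence
\eqref{eq:stack}, applied to $n$ and to $n'$, yields two disjoint families of
factors.

Now take $\xi:=(n+n')/|n+n'|$, and let
$r:=\lim\ip{\xi}{n}=\lim\ip{\xi}{n'}\ge1/\sqrt2$. The limit function $f$ for this
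direction has a zero of order at least two at every point $(k+\frac12)\pi/r$. It
also satisfies $|f(0)|=1$ and $|f(z)|\le\ee^{|\Im z|}$. Jensen's formula on the
disc of radius $\varrho$ gives $4r\varrho/\pi-O(\log\varrho)\le2\varrho/\pi$,
which is false for large $\varrho$.
\end{proof}

Note that the index $*$ may be one of the indices $1,2$.

\subsection{Deviation from the Pencil}\label{sec:param}

Let $\Pi\subset E$ be the plane spanned by $y_0$ and $v_2-v_1$. The vectors $v_1$
and $v_2$ have the same component $w$ orthogonal to $\Pi$. We set
\begin{gather*}
 \delta:=\log|y_0|,\qquad a:=\frac{b_1+b_2}2,\qquad b:=\frac{b_1-b_2}2,\qquad
 \sigma:=2a+g_1+g_2,\\
 \mu:=\sqrt{a^2+|w|^2},\qquad \varepsilon:=\sqrt{\delta^2+b^2+\mu^2}.
\end{gather*}
All these numbers tend to $0$. They also control how far the family is from being
concurrent.

\begin{lemma}\label{lem:offset}
We have $h=O(\mu+|\sigma|)+o(\varepsilon)$ and $\sigma=O(\mu)+o(\theta)$.
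\end{lemma}

\begin{proof}
Abbreviate $q_i:=q_i(y_0)$, and recall that $1/q_i=O(K)$ uniformly in $i$. The
equation $\nabla\log F(y_0)=0$ gives
$\frac1K\sum_iv_i/q_i=y_0+O(|\delta|+h)$. Inserting this into
$\sum_i(\ip{v_i}{y_0}+b_i+g_i\omega(y_0))/q_i=K$, we get
$\frac1K\sum_ib_i/q_i=O(|\delta|+h)$. Hence
$\frac1K\sum_iu_i/q_i=y_0+O(|\delta|+h)$. Since
$\ip{u_i}{p_k-p}=\ell_i(p_k)-g_i$, it follows that
\begin{equation}\label{eq:foc}
 \ip{p_k-p}{y_0}=O\Big(|\delta|+h+\frac{h_k}{K|q_k|}\Big)\qquad(k\ne*).
\end{equation}

Next, write the component of $v_1+v_2$ in $\Pi$ as
$\alpha y_0+\alpha'(v_2-v_1)$. Then
\[ u_1+u_2=2w-2(a+b\alpha')p+\alpha y_0+\alpha'(u_2-u_1). \]
The left-hand side is orthogonal to $u_2-u_1$, and its inner product with $y_0$ is
$q_1+q_2-2a-(g_1+g_2)\omega(y_0)=O(\theta+\mu+h)$. The vectors $p$, $y_0$ and
$(u_2-u_1)/2$ are asymptotically orthonormal, so
$\alpha,\alpha'=O(\theta+\mu+h)$. For $|x|\le2$ we obtain
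\begin{equation}\label{eq:sum}
 \ip{u_1+u_2}{x}=O(\mu)+O(\theta+\mu+h)
 \big(|b|+|\ip{x}{y_0}|+|\ip{x}{u_2-u_1}|\big).
\end{equation}

If $*\notin\{1,2\}$, take $x=p_1-p$. Then \eqref{eq:foc}, \eqref{eq:sum} and
$h\le h_1$ yield $h_1=O(\mu)+O(\theta+\mu+h)(\varepsilon+h_1)$. Hence
$h\le h_1=O(\mu)+o(\varepsilon)$, while $\sigma=2a$.

If $*\in\{1,2\}$, take $x=p_k-p$, where $K|q_k|\to\infty$ as in
Lemma~\ref{lem:two}(iii). Then $\ip{x}{y_0}\to0$ and $|\ip{x}{u_2\pm u_1}|=h$. So
\eqref{eq:sum} gives $h=O(\mu)+o(\theta)$, while $\sigma=2a\pm h$. In both cases
the two assertions follow.
\end{proof}

\subsection{A Phase Function}\label{sec:phase}

We identify $\Pi$ isometrically with $\mathbb C$ so that $y_0=\ee^\delta$ and
$v_2-v_1\to2\ii$. There are angles $\psi_1,\psi_2\to0$ such that
\begin{equation}\label{eq:polar}
\begin{split}
 q_1(\rho\ee^{\ii\varphi})&=A_1\rho\,\big(\sin(\psi_1-\varphi)+k_1(\rho)\big),\\
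 q_2(\rho\ee^{\ii\varphi})&=A_2\rho\,\big(\sin(\psi_2+\varphi)+k_2(\rho)\big),
\end{split}
\end{equation}
where
\[ A_j:=\sqrt{1-b_j^2-|w|^2},\qquad
   k_j(\rho):=\frac{b_j+g_j(1+\rho^2)/2}{A_j\rho}. \]
For the rest of the proof we work with the nearly circular ellipse
\[
 y(t):=\ee^{\delta}\,\frac{\ee^{\ii t}+\kappa\ee^{-\ii t}}{1+\kappa}
 =\rho(t)\ee^{\ii\varphi(t)},\qquad\kappa:=\delta+\ii b,\qquad\varphi(0)=0 .
\]
It passes through $y_0$ at $t=0$ and satisfies
\begin{equation}\label{eq:rho}
 \log\rho(t)=\Re(\kappa\ee^{-2\ii t})+O(\varepsilon^2),\qquad
 \varphi(t)=t+O(\varepsilon).
\end{equation}
These estimates are uniform in $t$ and may be differentiated any fixed number of
times. In particular,
\begin{equation}\label{eq:k}
 k_j(\rho(t))=b_j+g_j+O(\varepsilon^2+h^2).
\end{equation}

Along this ellipse we replace our weight by the modulus of a polynomial of low
degree. Such weights go back to Bernstein and Szeg\H{o}; see
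\cite[Section~2.6]{Szego}.

\begin{lemma}\label{lem:phase}
Along a subsequence there are $N\in\{K,K+1\}$, a real trigonometric polynomial $T$
of degree at most $N$, a polynomial $D$ of degree at most $K$ without zeros in the
closed unit disc, and a number $0\le\eta=O(2^{-K}\varepsilon^2)$ with the
following properties.
\begin{enumerate}
\item[(i)] $|T(t)|\le(1+\eta)|D(\ee^{\ii t})|$ for all real $t$, and
$T(0)\ge(1-\eta)|D(1)|$.
\item[(ii)] $T$ vanishes at all real zeros of $q_1(y(t))$ and $q_2(y(t))$.
\item[(iii)] The phase $\Theta(t):=Nt-\arg D(\ee^{\ii t})+\arg D(1)$ satisfies,
uniformly in $t$,
\[ \Theta'(t)=K\varphi'(t)\Big(1-\tfrac45\Re(\kappa^2\ee^{-4\ii t})
   +O(h\varepsilon)+o(\varepsilon^2)\Big). \]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\zeta=\ee^{\ii t}$. Each factor of $Q(y(t))$ has degree at most one, except
for
\[ q(t):=q_*(y(t))=\alpha_0+2\Re(\alpha_1\zeta+\alpha_2\zeta^2),\qquad
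   \alpha_2=O(h\varepsilon). \]
We may assume that one of the following three cases holds along the whole
sequence.

(a) $\theta=O(h\varepsilon)$. We put $N:=K+1$, $\tilde q:=q$ and $\vartheta:=0$.

(b) $h\varepsilon=o(\theta)$ and $\alpha_0=O(|\alpha_1|)$. Since
$|q(0)|\ge\theta/2$, we have $\theta=O(|\alpha_1|)$ and $\alpha_2=o(|\alpha_1|)$.
If $\alpha_2\ne0$, Rouch\'e's theorem shows that the polynomial $\zeta^2q$ has a
zero $\bar\vartheta$ with $0<|\vartheta|<2|\alpha_2/\alpha_1|$. As $q$ is real,
$1/\vartheta$ is a zero as well. Hence $q=|1-\vartheta\zeta|^2\tilde q$ with a real
trigonometric polynomial $\tilde q$ of degree one. If $\alpha_2=0$, the same holds
with $\vartheta:=0$. We put $N:=K$.

(c) $h\varepsilon=o(\theta)$ and $\alpha_1=o(|\alpha_0|)$. Then also
$\alpha_2=o(|\alpha_0|)$, and $q$ has no real zero. We put $N:=K$, $\vartheta:=0$
and
\[ \tilde q(t):=q(0)\,\frac{1+\cos t}2+q'(0)\sin t . \]
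For $|t|\le\pi$ we have $(q-\tilde q)/q(0)=(1-\cos t)/2+o(1)t^2\ge0$ and
$(q+\tilde q)/q(0)\ge1-o(1)$. Thus $|\tilde q|\le|q|$, with equality at $t=0$.

In all cases, $\vartheta\to0$, $\vartheta=O(Kh\varepsilon)$ and
$N-K=O(Kh\varepsilon)$. Let $T:=\pm\tilde q\prod_{i\ne*}q_i(y(t))$, with the sign
chosen such that $T(0)>0$. Then (ii) holds. Take $R$ and $\beta=O(\varepsilon)$
from \eqref{eq:factor}, and set
\[ D_0(\zeta):=MR^{\gamma K}(1+\beta\zeta^2)^{2\gamma K}(1-\vartheta\zeta)^{-2}. \]
Since $y_0$ maximizes $F$, we have $|T(t)|\le|D_0(\ee^{\ii t})|$, with equality at
$t=0$.

Let $D$ be the Taylor polynomial of $D_0$ of degree $K$, and let
$r:=|\beta|^{1/2}+|\vartheta|\to0$. If $r=0$, then $D=D_0$. Otherwise
$|D_0/D_0(0)|$ lies between $C_1^{-K}$ and $C_1^K$ on the disc
$|\zeta|\le1/(2r)$, with an absolute constant $C_1$. By Cauchy's estimates,
$|D/D_0-1|\le(C_2r)^K$ for $|\zeta|\le2$, with another absolute constant $C_2$.
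This bound is $O(2^{-K}\varepsilon^2)$, because $r\to0$ and
$r^4=O(K^4\varepsilon^2)$. So $D$ has no zeros in the closed unit disc, (i) holds,
and it suffices to prove (iii) with $D_0$ in place of $D$.

Let $\mathcal H$ be the conjugation operator on the circle, so that
$\mathcal H\cos kt=\sin kt$ and $\mathcal H\sin kt=-\cos kt$ for $k\ge1$. Up to
additive constants,
\[ 2\arg(1+\beta\zeta^2)=\mathcal H\log(c+\rho^2),\qquad
   \varphi=t-\mathcal H\log\rho . \]
With $W(x):=\gamma\log(c+\ee^{2x})-x$, it follows that
\[ \Theta'=K\big(\varphi'-(\mathcal H W(\log\rho))'+O(h\varepsilon)\big). \]
Now $W'(0)=0$ and $W''(0)=2c/(1+c)=4/5$. By \eqref{eq:rho}, the function
$W(\log\rho)$ is the sum of a constant, of $\frac15\Re(\kappa^2\ee^{-4\ii t})$, and
of an error which is $O(\varepsilon^3)$ together with its first two derivatives.
Therefore $(\mathcal HW(\log\rho))'=\frac45\Re(\kappa^2\ee^{-4\ii t})
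+O(\varepsilon^3)$. As $\varphi'=1+o(1)$, we obtain (iii).
\end{proof}

\subsection{The Distance of the Zeros}\label{sec:zeros}

By Lemma~\ref{lem:two}(i), $q_1(y(t))$ has a zero $t_1=\theta+o(\theta)$, and
$q_2(y(t))$ has a zero $t_2=-\theta+o(\theta)$. Put
\[ \varphi_1:=\varphi(t_1),\qquad\varphi_2:=-\varphi(t_2),\qquad
   k_j:=k_j(\rho(t_j)),\qquad\Delta:=\Theta(t_1)-\Theta(t_2)-\pi . \]
Then $\varphi_j=\theta+o(\theta)$ and $\Delta\to0$. From \eqref{eq:polar} and
Lemma~\ref{lem:phase}(iii) we get
\begin{align}
 \psi_j&=\varphi_j-\arcsin k_j\qquad(j=1,2),\label{eq:psi}\\
 \frac{\varphi_1+\varphi_2}{2\theta}
 &=1+\frac\Delta\pi+\frac45(\delta^2-b^2)+O(h\varepsilon)+o(\varepsilon^2).
 \label{eq:gap}
\end{align}
We bound $\Delta$ from below by interpolation at the extremal points of
$\cos\Theta$. For a constant weight this is the method of M.~Riesz \cite{Riesz}.
The second bound also uses the two zeros on the opposite side of the ellipse.

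\begin{lemma}\label{lem:riesz}
We have $\Delta\ge-o(\varepsilon^2)$. If $\varepsilon=o(\theta)$ and $\sigma<0$,
then
\[ \frac\Delta\pi\ge\frac{\theta|\sigma|}2-o(\varepsilon^2+\sigma^2). \]
\end{lemma}

\begin{proof}
The phase has derivative $(1+o(1))K$ and increases by $2\pi N$ over a period.
Define $\tau_k$ by $\Theta(\tau_k)=k\pi$ for $0\le k<2N$, so that $\tau_0=0$. Both
$|D|\cos\Theta$ and $|D|\sin\Theta$ are trigonometric polynomials of degree at
most $N$, and the latter has the $2N$ simple zeros $\tau_k$. Partial fractions give
\[
 G(t):=\frac{T-|D|\cos\Theta}{|D|\sin\Theta}
 =\mathrm{const}+\sum_{k=0}^{2N-1}m_k\cot\frac{\tau_k-t}2,
\]
where
\[ m_k:=\frac{1-(-1)^kT(\tau_k)/|D(\ee^{\ii\tau_k})|}{2\Theta'(\tau_k)} . \]
By Lemma~\ref{lem:phase}(i), we have $m_k\ge-\eta$ for all $k$, and $m_0\le\eta$.
Let $P:=\sum_{k\ne0}\max(m_k,0)$. We evaluate $G$ only at points of distance at
least $\theta/2$ from all nodes. There, $m_0$ and the negative coefficients
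contribute $O(K^2\eta)=o(\varepsilon^2)$ in total. At every zero of $T$ that is
not a node, $G=\tan(\Theta-\pi/2)$.

The only node between $t_2$ and $t_1$ is $\tau_0$, and
$t\mapsto\cot\frac{\tau_k-t}2$ has derivative at least $1/2$ away from its pole.
Since $G(t_j)\to0$,
\begin{equation}\label{eq:near}
 \Delta=\arctan G(t_1)-\arctan G(t_2)\ge(1-o(1))\,\theta P-o(\varepsilon^2).
\end{equation}
This proves the first claim.

Now let $\varepsilon=o(\theta)$ and $\sigma<0$. By Lemma~\ref{lem:offset},
$h=o(\theta)$. So $\Theta(t)=Kt+o(1)$ on $[0,2\pi]$, and
$\tau_k=2k\theta+o(\theta)$ uniformly in $k$. By \eqref{eq:polar}, \eqref{eq:k} and
\eqref{eq:psi}, the functions $q_1(y(t))$ and $q_2(y(t))$ have further zeros
$t_1'=\pi+\theta+o(\theta)$ and $t_2'=\pi-\theta+o(\theta)$, respectively. They
satisfy
\[
 \varphi(t_1')-\varphi(t_2')=\sum_{j=1,2}\big(\psi_j-\arcsin k_j(\rho(t_j'))\big)
 =\varphi_1+\varphi_2+2|\sigma|+O(\varepsilon^2+h^2).
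\]
By Lemma~\ref{lem:phase}(iii), the number
$\Delta':=\Theta(t_1')-\Theta(t_2')-\pi$ therefore satisfies
\begin{equation}\label{eq:far}
 \Delta'=\Delta+2K|\sigma|+O\big(K(\varepsilon^2+h^2)\big).
\end{equation}
On the other hand, $\Delta'=\arctan G(t_1')-\arctan G(t_2')$. The coefficient of
$m_k$ in $G(t_1')-G(t_2')$ is
\[ \frac{\sin\frac{t_1'-t_2'}2}{\sin\frac{\tau_k-t_1'}2\,\sin\frac{\tau_k-t_2'}2}. \]
For $k=K$ it is negative. Every other node has distance at least
$(1-o(1))\theta$ from the nearer of $t_1',t_2'$ and at least $(3-o(1))\theta$ from
the other, so its coefficient is at most $(4/3+o(1))/\theta$. Hence
$\Delta'\le(4/3+o(1))P/\theta+o(\varepsilon^2)$, and \eqref{eq:near} yields
$\theta^2\Delta'\le2\Delta+o(\varepsilon^2)$. Inserting \eqref{eq:far} and using
the first claim, we find
\[ 2\Delta\ge2K\theta^2|\sigma|-o(\varepsilon^2+h^2). \]
The second claim follows, as $2K\theta=\pi$ and $h=O(\varepsilon+|\sigma|)$.
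\end{proof}

\section{Application to the Covering Problem}\label{sec:appl}

We now construct a point that violates \eqref{eq:coverq}, and then turn to
simplices.

\subsection{An Uncovered Point}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Passing to a subsequence for the last time, we may assume that one of the
following holds:
\[
 \text{(A) }\theta=O(\varepsilon),\qquad
 \text{(B) }\varepsilon=o(\theta),\ \sigma\ge0,\qquad
 \text{(C) }\varepsilon=o(\theta),\ \sigma<0 .
\]
Let $L>0$ be a constant to be chosen below. In this proof, the constants $C$ and
those implied by $O(\cdot)$ do not depend on $L$, while the $o(\cdot)$-terms may.
We consider points
\[ \hat y:=\hat\rho\,\ee^{\ii\hat\varphi}+L\theta w,\qquad
   \hat\rho:=\ee^{\delta-L\theta a}. \]
The value $\hat\omega:=\omega(\hat y)$ does not depend on $\hat\varphi$. For
$j=1,2$ put
\[
 \hat k_j:=\frac{b_j+g_j\hat\omega+L\theta|w|^2}{A_j\hat\rho},\qquad
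 \lambda_j:=\frac{\lambda\hat\omega}{A_j\hat\rho},\qquad
 \chi_j:=\arcsin k_j+\arcsin(\lambda_j-\hat k_j).
\]
Formula \eqref{eq:polar} holds at $\hat y$ with $\hat k_j$ in place of
$k_j(\hat\rho)$. By \eqref{eq:psi}, for small $\hat\varphi$ the two inequalities
$q_j(\hat y)\ge\lambda\hat\omega$ are therefore equivalent to
\begin{equation}\label{eq:interval}
 \chi_2-\varphi_2\le\hat\varphi\le\varphi_1-\chi_1 .
\end{equation}
We show that this interval is not empty.

Since $\hat\omega/\hat\rho=1+\delta^2/2+o(\varepsilon^2)$ and
$1/A_j=1+b^2/2+O(\mu\varepsilon)+o(\varepsilon^2)$, we have
\begin{equation}\label{eq:e1}
 \lambda_j-\lambda=\theta\Big(\frac{\delta^2+b^2}2+O(\mu\varepsilon)
 +o(\varepsilon^2)\Big).
\end{equation}
Differentiating \eqref{eq:rho} shows that
$\log\rho(t_j)=\delta\pm2b\theta+o(\theta\varepsilon)$. Here and below the upper
sign belongs to $j=1$. Also $b_j=a\pm b$, and the terms with $g_j$ contribute
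$o(\theta\varepsilon^2)$ to $k_j-\hat k_j$, because
$(1+\rho^2)/(2\rho)=\cosh\log\rho$. Hence
\begin{equation}\label{eq:e2}
 k_j-\hat k_j=-\theta\big((a\pm b)(La\pm2b)+L|w|^2+o(\varepsilon^2)\big).
\end{equation}
The sum of these two differences is $-2\theta(2b^2+L\mu^2+o(\varepsilon^2))$.

Next, let $J(l,k):=\arcsin k+\arcsin(l-k)$, so that
$\chi_j=J(\lambda_j+k_j-\hat k_j,\,k_j)$. We have $J(\lambda,0)=\theta$ and
$\partial_kJ(\lambda,0)=1-\sec\theta$. For $k,l\to0$ we also have
$\partial_k^2J(\lambda,k)=(1+o(1))\theta$ and $\partial_lJ(l,k)=1+o(1)$. Thus
\[
 \chi_j=\theta-(\sec\theta-1)k_j+(1+o(1))\frac{\theta k_j^2}2
 +(1+o(1))\big(\lambda_j-\lambda+k_j-\hat k_j\big).
\]
In particular, $\chi_j=\theta+o(\theta)$. By \eqref{eq:k},
\[ k_1+k_2=\sigma+O(\varepsilon^2+h^2),\qquad
   k_j^2=b^2+O\big((\mu+h)(\varepsilon+h)\big)+o(\varepsilon^2). \]
Together with \eqref{eq:e1} and \eqref{eq:e2}, this gives
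\[
 \frac{\chi_1+\chi_2}{2\theta}=1+\frac{\delta^2}2-b^2-L\mu^2
 -\Big(\frac14+o(1)\Big)\theta\sigma
 +O\big((\mu+h)(\varepsilon+h)\big)+o(\varepsilon^2).
\]
We subtract this from \eqref{eq:gap}. For
$S:=(\varphi_1+\varphi_2-\chi_1-\chi_2)/(2\theta)$ the result is
\[
 S=\frac\Delta\pi+\frac{3\delta^2}{10}+\frac{b^2}5+L\mu^2
 +\Big(\frac14+o(1)\Big)\theta\sigma
 +O\big((\mu+h)(\varepsilon+h)\big)+o(\varepsilon^2).
\]
By Lemma~\ref{lem:offset}, the two error terms together have modulus at most
$\varepsilon^2/10+C(\mu^2+\sigma^2)$. After enlarging $C$ we obtain
\begin{equation}\label{eq:final}
 S\ge\frac\Delta\pi+\frac{\varepsilon^2}{10}+(L-C)\mu^2
 +\Big(\frac14+o(1)\Big)\theta\sigma-C\sigma^2 .
\end{equation}

In case (A), Lemma~\ref{lem:offset} gives $\sigma=O(\mu)+o(\varepsilon)$. So the
last two terms of \eqref{eq:final} are $O(\mu\varepsilon)+o(\varepsilon^2)$. Since
$\Delta\ge-o(\varepsilon^2)$, a sufficiently large $L$ yields $S\ge0$ for all
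large $K$.

In the other two cases $\sigma=o(\theta)$, hence $\sigma^2=o(\theta|\sigma|)$, and
we take $L:=C$. In case (B), the first bound of Lemma~\ref{lem:riesz} gives
$S\ge0$. In case (C), the second bound gives
$S\ge(\frac14-o(1))\theta|\sigma|\ge0$.

Thus $\hat\varphi:=\varphi_1-\chi_1$ satisfies \eqref{eq:interval}, and
$q_j(\hat y)\ge\lambda\hat\omega$ for $j=1,2$. As $\hat\varphi=o(\theta)$ and
$\mu\to0$, we have $|\hat y-y_0|=o(\theta)$. By Lemma~\ref{lem:two}(ii),
\[ |q_i(\hat y)|\ge(1+c_0-o(1))\theta\ge\lambda\hat\omega\qquad(i\ge3). \]
This contradicts \eqref{eq:coverq}.
\end{proof}

\subsection{Facet Hyperplanes of Simplices}

\begin{corollary}\label{cor:simplex}
For all sufficiently large $d$ we have $\Lambda_d=\sin\frac{\pi}{2(d+1)}$.
\end{corollary}

\begin{proof}
The $d+1$ facet hyperplanes of a simplex in $\B^d$ are nearly concurrent, with the
vertices as the points $p_i$. So the lower bound follows from
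Theorem~\ref{thm:main}.

For the upper bound, perturb the normals of a regular pencil of $d+1$ hyperplanes
slightly, so that any $d$ of them become linearly independent. Then translate one
hyperplane off the origin by a much smaller amount. The resulting hyperplanes bound
a simplex in $\B^d$, and the covering radius depends continuously on them.
\end{proof}

The upper bound in Corollary~\ref{cor:simplex} is due to
\cite[Theorem~A(c)]{Planks}; its short proof is included for completeness.

\section{Conclusion}\label{sec:concl}

We showed that, for a large number of planks of equal width, the bound of the zone
theorem remains valid when the common point of the hyperplanes is moved anywhere in
the ball, and even when only every $K-1$ of them meet there. This determines the
optimal covering radius of the facet hyperplanes of a simplex in all but finitely
many dimensions.

The proof does not decide \eqref{eq:conj} for $4\le d<K_0-1$. It also does not
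address Conjecture~1 of \cite{Planks}, which concerns the hyperplanes spanned by a
growing number of points in a fixed dimension.

\end{document}
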